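\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{\bf\Large A Short Proof of Clustered 3-Colorability for\\ Bounded Layered Treewidth and Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Wood proved that graphs of layered treewidth at most $w$ and maximum degree at most $\Delta$ have 3-colorings whose monochromatic components have $O(w^{19}\Delta^{37})$ vertices. This paper gives a short proof of their theorem, with the bound $O(w^4\Delta^6)$. The proof starts from the definition of a tree-decomposition and consists of one induction, applied twice. Unlike the earlier proofs of a polynomial bound, it builds no auxiliary graphs and does not assume the 2-coloring theorem for graphs of bounded treewidth and bounded degree.
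\end{abstract}

\section{Introduction}

This paper is about coloring the vertices of a graph\footnote{Graphs are finite and simple, and a component is identified with its vertex set. For a set $X$ of vertices, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$, and $N[X]:=X\cup N(X)$. We write $\mathbb{N}$ for the positive integers and $\mathbb{N}_0$ for the nonnegative integers.} so that each color class falls into small pieces. Call a set $X$ of vertices in a graph $G$ \emph{$c$-clustered} if no component of the induced subgraph $G[X]$ has more than $c$ vertices. A coloring, not necessarily proper, has \emph{clustering} $c$ if all its color classes are $c$-clustered. The components induced by the color classes are its \emph{monochromatic components}. Wood~\cite{Survey} surveys the subject.

Kleinberg, Motwani, Raghavan and Venkatasubramanian~\cite{KMRV} asked whether planar graphs of maximum degree $\Delta$ have 3-colorings with clustering bounded in terms of $\Delta$. Two colors do not suffice, by the Hex Lemma~\cite{Gale}. Esperet and Joret~\cite{EJ} gave a positive answer on every fixed surface, and Liu and Wood~\cite{LW} obtained the first polynomial bound. The argument below yields the following form of this result.

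\begin{theorem}\label{genus}
For $g\in\mathbb{N}_0$ and $\Delta\in\mathbb{N}$, graphs of Euler genus at most $g$ and maximum degree at most $\Delta$ have 3-colorings with clustering $O((g+1)^4\Delta^6)$.
\end{theorem}

The surface enters only through layered treewidth, which we now define. A \emph{tree-decomposition} of $G$ consists of a tree $T$ and a \emph{bag} $X_t\subseteq V(G)$ for each node $t$ of $T$, subject to two conditions: the ends of each edge of $G$ share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. A graph has \emph{treewidth} less than $k$ if it has a tree-decomposition whose bags have size at most $k$. A \emph{layering} of $G$ is a partition $(V_1,V_2,\dots)$ of $V(G)$, with empty parts allowed, in which every edge lies within one layer or joins consecutive layers. A graph has \emph{layered treewidth} at most $w$ if it has a tree-decomposition and a layering with $|X_t\cap V_i|\leq w$ for all $t$ and $i$. This parameter is due to Dujmovi\'c, Morin and Wood~\cite{DMW} and to Shahrokhi~\cite{Shahrokhi}.

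The main theorem of Liu and Wood~\cite{LW} is the following statement with $O(w^{19}\Delta^{37})$ as the bound.

\begin{theorem}\label{main}
For $w,\Delta\in\mathbb{N}$, graphs of layered treewidth at most $w$ and maximum degree at most $\Delta$ have 3-colorings with clustering $O(w^4\Delta^6)$.
\end{theorem}

Graphs of Euler genus $g$ have layered treewidth at most $2g+3$~\cite{DMW}, so Theorem~\ref{genus} follows. So do the corollaries in~\cite{LW} for $(g,k)$-planar graphs, map graphs and string graphs.

Dujmovi\'c, Esperet, Morin, Walczak and Wood~\cite{DEMWW} found a shorter proof than that of~\cite{LW}, with the bound $O(w^3\Delta^2)$. Their bound is better than ours; the contribution here is the simplicity of the proof. Both earlier proofs rest on the theorem of Alon, Ding, Oporowski and Vertigan~\cite{ADOV} that graphs of bounded treewidth and bounded degree have 2-colorings with bounded clustering. That theorem gives no say over the color of individual vertices, so both proofs modify the graph in order to make the colorings of different layers fit together. We instead prove directly that a 2-coloring can be found with any given clustered set inside one color class. The layers then fit together with no further work. Section~\ref{proof} contains the whole proof, and Section~\ref{related} describes what it owes to earlier work.

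\section{The Proof}\label{proof}

This section proves Theorem~\ref{main}. We begin with a standard fact about tree-decompositions (see~\cite{FLMS} and~\cite[Lemma~8]{Grid}), whose proof is included for completeness.

\begin{lemma}\label{bags}
Let $G$ be a graph of treewidth less than $k$. Every non-empty set $S\subseteq V(G)$ is contained in a set $Z\subseteq V(G)$ with $|Z|\leq 2k|S|$ such that $|N(C)|\leq 2k$ for each component $C$ of $G-Z$.
\end{lemma}

\begin{proof}
Take a tree-decomposition of $G$ with tree $T$ and bags of size at most $k$. For each vertex of $S$, mark one node whose bag contains it. Let $T'$ be the smallest subtree containing these nodes, and also mark each node of degree at least 3 in $T'$. Since $T'$ has at most $|S|$ leaves, at most $2|S|$ nodes are marked in all. Let $Z$ be the union of their bags.

Let $C$ be a component of $G-Z$. The nodes whose bags meet $C$ are unmarked and form a subtree, so they lie in one component $F$ of the forest of unmarked nodes. At most two marked nodes are adjacent to $F$, since the paths joining three of them would lie in $T'$ and branch at a node of $F$. Each vertex of $N(C)$ is in the bag of a node of $F$ and in the bag of a marked node, and hence in the bag of a marked node adjacent to $F$. Thus $|N(C)|\leq 2k$.
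\end{proof}

The next lemma is the core of the proof. The idea is to color $Z$ red, let the red region absorb the pieces of a prescribed set $P$ that it touches, surround it with green, and repeat on what is left. Each component of $G-Z$ has at most $2k$ neighbors, however large $Z$ is, so the boundary passed to the next step does not grow.

\begin{lemma}\label{extend}
Let $k,\Delta\in\mathbb{N}$ and $c\in\mathbb{N}_0$, and put $q:=2k\Delta(c\Delta+1)$. Let $G$ be a graph of treewidth less than $k$ and maximum degree at most $\Delta$, and let $P\subseteq V(G)$ be $c$-clustered. Then there is a $q$-clustered set $Q\subseteq V(G)\setminus P$ such that $V(G)\setminus Q$ is $q^2$-clustered.
\end{lemma}

\begin{proof}
We prove the following by induction on $|V(G)|$; the lemma is the case $S=\emptyset$.
\begin{quote}
For every $S\subseteq V(G)$ with $|S|\leq q\Delta$, there is a red--green coloring of $G$ in which $P\cup S$ is red, the green set is $q$-clustered, and the red set is $q^2$-clustered.
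\end{quote}
This is trivial if $G$ has no vertices. Otherwise, adding a vertex to $S$ if necessary, assume that $S\neq\emptyset$. Let $Z\supseteq S$ be given by Lemma~\ref{bags}. Call a component of $G[P\setminus Z]$ a \emph{piece} if it has a neighbor in $Z$, and let $R$ be the union of $Z$ and all the pieces. By construction, $N(R)\cap P=\emptyset$. Each vertex of $Z$ is adjacent to at most $\Delta$ pieces, each of size at most $c$, so
\[
|R|\leq |Z|(c\Delta+1)\leq 2kq\Delta(c\Delta+1)=q^2 .
\]

For each component $C$ of $G-Z$, define
\[
Q_C:=C\cap N(R),\qquad H_C:=C\setminus N[R],\qquad S_C:=H_C\cap N(Q_C).
\]
The set $R\cap N[C]$ consists of $N(C)$ and the pieces inside $C$, each of which has a neighbor in $N(C)$. So $|R\cap N[C]|\leq 2k(c\Delta+1)$. Every vertex of $Q_C$ has a neighbor in this set, which gives $|Q_C|\leq q$ and $|S_C|\leq q\Delta$. Since $H_C$ avoids the non-empty set $Z$, we may color $G[H_C]$ by induction, with $(P\cap H_C)\cup S_C$ red.

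Color $R$ red and each $Q_C$ green. Now all of $G$ is colored, and $P\cup S$ is red. No monochromatic edge leaves $R$, since $N(R)$ is green. No monochromatic edge leaves $Q_C$, since $N(Q_C)\subseteq R\cup S_C$ is red. No edge joins two different sets $H_C$. Hence each monochromatic component lies in $R$, in some $Q_C$, or in some $H_C$, and in each case it has the required size.
\end{proof}

Theorem~\ref{main} follows from two applications of Lemma~\ref{extend}. The first colors everything except every fourth layer, and the second fills in those layers.

\begin{theorem}\label{explicit}
Let $w,\Delta\in\mathbb{N}$. If $G$ has layered treewidth at most $w$ and maximum degree at most $\Delta$, then $G$ has a 3-coloring with clustering $(42w^2\Delta^3)^2$.
\end{theorem}

\begin{proof}
Take a tree-decomposition and a layering $(V_1,V_2,\dots)$ of $G$ in which each bag has at most $w$ vertices in each layer. Let
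\[
U:=V_4\cup V_8\cup V_{12}\cup\cdots\qquad\text{and}\qquad W:=V_2\cup V_6\cup V_{10}\cup\cdots.
\]
No edge joins $U$ and $W$. Each component of $G-U$ or of $G-W$ lies in three consecutive layers, so it meets each bag in at most $3w$ vertices. Thus both graphs have treewidth less than $k:=3w$. Put
\[
q_1:=2k\Delta\qquad\text{and}\qquad q_2:=2k\Delta(q_1\Delta+1),
\]
so that $q_1\leq q_2\leq 42w^2\Delta^3$.

Apply Lemma~\ref{extend} to $G-U$ with $P=\emptyset$ and $c=0$. This partitions $V(G)\setminus U$ into a $q_1^2$-clustered set $A$ and a $q_1$-clustered set $Q_1$.

Now let $P:=Q_1\setminus W$, and apply Lemma~\ref{extend} with $c=q_1$ to $G[P\cup U]$, which is a subgraph of $G-W$. This partitions $P\cup U$ into a $q_2^2$-clustered set $B$ and a $q_2$-clustered set $Q_2\subseteq U$.

The vertices outside $A\cup B$ form the set $(Q_1\cap W)\cup Q_2$. It is $q_2$-clustered, because no edge joins $W$ and $U$. Hence
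\[
A,\qquad B,\qquad (Q_1\cap W)\cup Q_2
\]
are the classes of a 3-coloring of $G$ with clustering $q_2^2$.
\end{proof}

\section{Related Work}\label{related}

The plan of 2-coloring some layers first, and fitting the other layers to them, comes from Liu and Wood~\cite{LW}. They use three rounds. Between rounds they turn the neighborhoods of monochromatic components into cliques and enlarge the tree-decomposition to match. Lemma~\ref{extend}, with worse bounds, could be deduced from that construction and~\cite{ADOV}.

The closest earlier proof is that of Dujmovi\'c et al.~\cite{DEMWW}, which already uses only two rounds. It applies the theorem of~\cite{ADOV} to bands of five layers, contracts parts of the resulting monochromatic components, applies the theorem again to minors spanning eleven layers, and then transfers the colors back to selected layers. An appendix to the arXiv version of~\cite{DEMWW} gives a slightly stronger and simpler variant. As I recall it, that variant also colors contracted graphs, and it arranges the three colors much as in Theorem~\ref{explicit}, but with thicker bands. No novelty is claimed for this arrangement. Weak diameter coloring~\cite{BBEGLPS} gives another proof that the clustering is bounded, but, as noted in~\cite{LW}, not a polynomial bound.

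The theorem of~\cite{ADOV} is itself derived from the tree-partition theorem in the paper of Ding and Oporowski~\cite{DO}. The induction in Lemma~\ref{extend}, which carries a boundary set $S$ of bounded size, is modeled on the proof of the latter. Distel, Kaul, Kaul and Wood~\cite{DKKW} also use the fact behind Lemma~\ref{bags} in such an induction, to construct tree-partitions.

What appears to be new is that an arbitrary clustered set $P$ can be carried through this induction, just by adding the pieces to $Z$. The resulting Lemma~\ref{extend} takes the place of the tree-partition theorem, the 2-coloring theorem, and the added cliques or contractions of the earlier proofs.

\end{document}
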